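\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title[Landau kinetic equation at arbitrary width]{Spectral Function and Landau Kinetic Equation for a Fermi Liquid with Arbitrary Level Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the two-time Kadanoff-Baym (KB) equations, an \emph{Ansatz} for the correlation function is constructed which contains all orders of the level width $\Gamma$. It consists of a quasiparticle delta function and an explicit background. The weight of the delta function obeys the Landau kinetic equation with the usual on-shell collision integral. For smooth self-energies and a positive renormalizing factor, the \emph{Ansatz} is proved to reproduce smooth averages of the exact solution with an error of second order in the gradients, uniformly in $\Gamma$. This order is optimal. The same bound is proved for the generalized KB kinetic equation. It fails for the Botermans-Malfliet equation, which has the wrong narrow-width limit and, in a solvable self-consistent model, gives $3/2$ times the exact diffusion constant.

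\medskip\noindent
Keywords: spectral function, normal Fermi liquid, quasiparticle distribution, gradient expansion.
\end{abstract}
\maketitle

\section{Introduction}

The real-time Green's function method of Kadanoff and Baym \cite{KB} describes the spectrum of an interacting Fermi system together with its occupation. Two parameters govern the passage from this method to a kinetic equation. One is the rate $\ep$ at which the disturbance varies, and the other is the level width $\Gamma$. Both are measured on the energy scale over which the self-energies change. The Landau equation was derived in \cite{KB} for negligible $\Gamma$, when the second Poisson bracket $[\re g,\sigma^<]$ of the generalized kinetic equation can be dropped.

One line of later work expands in $\Gamma$. The extended quasiparticle approximation \cite{KM,SL,SLM} adds to the quasiparticle peak an off-pole term linear in $\Gamma$. Arshad, Kondratyev and Siddique \cite{AKS} showed that, with a factor $Z^2$, this term cancels the second bracket. They concluded that the collisionless Landau equation holds up to terms of order $\Gamma^2$; see also \cite{KS}. For a stationary bath, Garbrecht and Garny \cite{GG} found that the equilibrium part of the correlation function has a finite width while the deviation from it has none. Homogeneous time-dependent systems with weak damping were treated by the WKB method in \cite{DMW}.

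A second line keeps $\Gamma$ finite. For momentum-independent self-energies one can integrate over the band energy \cite{PK}. In general one uses the generalized KB equation or its modification by Botermans and Malfliet (BM) \cite{BM}, on which off-shell transport theory is built \cite{IKV,L,CJ}. Their formal derivation requires a small deviation from local equilibrium, that is, $\ep\ll\Gamma$. In that range the two forms are regarded as equivalent \cite{IKV2}. Their accuracy outside it was noted to be unknown in \cite{IV}.

These derivations give no bound on the difference from the two-time solution. The closest mathematical result known to us is that of Colin de Verdi\`ere \cite{CdV}. He obtained the leading term of the stationary correlation function of a randomly driven wave field whose damping is of order $\ep$.

In this paper we give a single formula for the whole range $0\le\Gamma\lesssim1$, for inhomogeneous and time-dependent systems, with collisions retained. Its only dynamical variable is a solution of the Landau equation. We compare it with the untruncated KB equations and prove that the error is $O(\ep^2)$, with a constant independent of $\Gamma$. As in \cite{KB,AKS}, the slow variation of the self-energies is a hypothesis.

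Section 2 collects the exact relations and the assumptions. Section 3 treats the spectral function. Section 4 contains the \emph{Ansatz}, the main theorem and its proof. The BM equation is examined in Sec.~5. Section 6 discusses the temperature range and summarizes the results.

\section{Basic relations of the KB formalism}

We consider one species of fermions in $d$ dimensions and put $\hbar=1$. The slow variables are
\[
R=\tfrac{\ep}{2}(r_1+r_{1'}),\qquad T=\tfrac{\ep}{2}(t_1+t_{1'}).
\]
After a Fourier transform in $r_1-r_{1'}$ and $t=t_1-t_{1'}$, every two-point kernel becomes a function of $z=(p,\omega,R,T)$. The product of kernels becomes the Moyal product
\[
B\circ B'=BB'+\tfrac{i\ep}{2}[B,B']+\dots,
\]
where
\[
[B,B']=\partial_\omega B\,\partial_TB'-\partial_TB\,\partial_\omega B'
-\nabla_pB\cdot\nabla_RB'+\nabla_RB\cdot\nabla_pB'.
\]
Put
\[
M=\omega-E^{HF}-\re\sigma_c,\qquad \Gamma=\sigma^<+\sigma^>,\qquad D=M+\tfrac i2\Gamma .
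\]
The exact retarded function $G$ and the exact correlation function $G^<$ obey the KB equations
\begin{equation}\label{KB}
D\circ G=G\circ D=1,\qquad D\circ G^<=\sigma^<\circ\overline G .
\end{equation}
The function $G^<$ is real. The self-energies may be self-consistent or prescribed.

The kernels of $D$ and $G$ vanish for $t<0$. Multiplication by $e^{-\eta t}$ respects products of kernels and shifts $\omega$ to $\omega+i\eta$. Hence the equations for $G$ also hold in the upper half-plane of $\omega$. We mark this shift by a subscript $\eta$.

At fixed times a kernel $F(t_1,t_{1'})$ is an operator on one-particle wave functions. Let $\|F\|_*$ be the supremum of its operator norm over both times. A Fermi field smeared with a normalized wave function has norm one, so
\begin{equation}\label{pauli}
\|G^<\|_*\le1,\qquad \|G_\eta\|_*\le2\quad(\eta\ge0).
\end{equation}

In the gradient approximation $G$ is replaced by $g=1/(D+i0)$, and the spectral function by
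\begin{equation}\label{a}
a=-2\im g=\frac{\Gamma}{M^2+\Gamma^2/4}.
\end{equation}
The imaginary part of the identity $[D,g]=0$ is
\begin{equation}\label{spec}
[M,a]+[\re g,\Gamma]=0 .
\end{equation}
The generalized KB kinetic equation is
\begin{equation}\label{gen}
\ep[M,g^<]+\ep[\re g,\sigma^<]=a\sigma^<-\Gamma g^< .
\end{equation}
We abbreviate it as $\cL g^<=S$, where
\[
\cL F=\ep[M,F]+\Gamma F,\qquad S=a\sigma^<-\ep[\re g,\sigma^<].
\]

We now state the assumptions. Let $0<\ep\le\lambda\le1$. Let $U$ be a bounded open box in $z$-space, let $V$ be an open subset of $U\cap\{T>0\}$, and put $U_-=U\cap\{T<0\}$.

\begin{itemize}
\item[(A1)] For every multi-index $\alpha$,
\begin{align*}
|\partial^\alpha D|&\le C_\alpha(1+|z|)^m &&(0\le\im\omega\le1),\\
|\partial^\alpha\Gamma|+|\partial^\alpha\sigma^<|&\le C_\alpha\lambda(1+|z|)^m &&(\im\omega=0).
\end{align*}
\item[(A2)] In $U$ one has $\partial_\omega M\ge c_0>0$, $\Gamma\ge0$ and $\Gamma+\ep\ge c_0\lambda$.
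\item[(A3)] The trajectories of the vector field $[M,\cdot\,]$ ending in $V$, followed back to $T=-1$, stay in $U$ at a distance at least $c_0$ from its boundary.
\end{itemize}

Thus $\lambda$ is the size of $\Gamma+\ep$. The value $\lambda=\ep$ covers the collisionless and Boltzmann regimes, including $\Gamma=0$. The value $\lambda=1$ describes strongly damped levels. By (A2), the equation $M=0$ has at most one root $\omega=E(p,R,T)$ in $U$, and
\[
\delta(M)=Z\delta(\omega-E),\qquad Z^{-1}=\partial_\omega M|_{\omega=E}.
\]

An \emph{Ansatz} containing a delta function can only describe averages. We therefore write
\[
\langle F,u\rangle=\int Fu\,dz,\qquad
\|u\|_N=\max_{|\alpha|\le N}\sup_z(1+|z|)^N|\partial^\alpha u|,
\]
and say that $F=O(x)$ \emph{on} $W$ if
\[
|\langle F,\varphi\rangle|\le Cx\|\varphi\|_N\qquad\text{for all }\varphi\in C_c^\infty(W).
\]
The numbers $C$ and $N$ may change from line to line. They depend on $d,m,c_0,U$ and finitely many $C_\alpha$, but \emph{never on $\ep$ or $\lambda$}. Such a bound survives differentiation, and multiplication by a function with bounded derivatives.

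We use two standard facts of the Weyl calculus \cite[Chs.~7 and 9]{DS}. First, if $|\partial^\alpha B|\le C_\alpha(1+|z|)^m$ for all $\alpha$ and $u$ is a Schwartz function, then
\begin{equation}\label{moyal}
B\circ u=\sum_{j<J}\frac{(i\ep/2)^j}{j!}[B,u]_j+\ep^Jr,\qquad \|r\|_N\le C\|u\|_{N'} .
\end{equation}
Here $N'$ depends on $N,J,d,m$. The $[\,,\,]_j$ are bidifferential operators with real coefficients, with $[B,u]_0=Bu$ and $[B,u]_1=[B,u]$. The product $u\circ B$ has the same expansion with $i$ replaced by $-i$. Products with a distribution $F$ are given by $\langle B\circ F,u\rangle=\langle F,u\circ B\rangle$ and $\langle F\circ B,u\rangle=\langle F,B\circ u\rangle$.

Second, the operator $\operatorname{Op}v$ with Weyl symbol $v(p,R)$ has trace norm at most $C\ep^{-d}\sum_{|\alpha|\le2d+1}\|\partial^\alpha v\|_{L^1}$. With $\hat u=\int e^{i\omega t}u\,d\omega$ we have
\begin{equation}\label{trace}
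\langle F,u\rangle=(2\pi\ep)^d\int dT\,dt\,
\operatorname{Tr}\Big(F\big(\tfrac T\ep+\tfrac t2,\tfrac T\ep-\tfrac t2\big)\operatorname{Op}\hat u(t,T)\Big),
\end{equation}
and therefore
\begin{equation}\label{apriori}
|\langle F,u\rangle|\le C\|F\|_*\|u\|_N .
\end{equation}
All gradient expansions below are applied to test functions. No smoothness of $G$ or $G^<$ is required.

\section{Spectral function at arbitrary width}

The approximation proposed in \cite{AKS} is
\begin{equation}\label{AKS}
a\approx2\pi Z\delta(\omega-E)+Z^2P\frac{\Gamma}{(\omega-E)^2}.
\end{equation}
We replace it by the identity
\begin{equation}\label{split}
a=2\pi Z\delta(\omega-E)+\Gamma b,\qquad
b=\int_0^1\re D_s^{-2}\,ds,
\end{equation}
where $D_s=M+\frac i2s\Gamma+i0$. We first show that $b$ stays bounded however small $\Gamma$ is.

\begin{lemma}\label{l1}
For each integer $k\ge1$, the distribution $D_s^{-k}$ exists and is $O(1)$ on $U$, uniformly in $0\le s\le1$. Also $1/D_\eta\to g$ on $U$ as $\eta\downarrow0$.
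\end{lemma}

\begin{proof}
By analyticity, $\im D_\eta=\Gamma/2+\eta\,\partial_\omega M+O(\eta^2)$ pointwise. Hence there is an $\eta_0>0$ such that in $U$
\begin{equation}\label{imD}
\im D_\eta\ge c_0\eta/2,\qquad \re\partial_\omega D_\eta\ge c_0/2\qquad(0<\eta\le\eta_0).
\end{equation}
Since $|D_\eta|\ge|M|-C\eta$, it follows that $|M|\le C|D_\eta|$.

Let $X$ be either $D_\eta$ or $M+\frac i2s\Gamma+i\eta$. In both cases $\im X>0$, $|\partial_\omega X|\ge c_0/2$ and $|\ln X|\le C+|\ln|M||$. By (A2), the integral of the last function over $U$ is bounded. Now
\[
X^{-k}=\frac{(-1)^{k-1}}{(k-1)!}\Big(\frac1{\partial_\omega X}\,\partial_\omega\Big)^k\ln X .
\]
Integrating by parts $k$ times gives the uniform bound. Dominated convergence gives the limit $\eta\downarrow0$, and for $s=1$ both choices of $X$ have the same limit.
\end{proof}

Algebraic identities between these distributions can now be checked at $\eta>0$ and carried to the limit. We use three of them:
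\begin{gather*}
\partial_sD_s^{-1}=-\tfrac i2\Gamma D_s^{-2},\qquad
\partial_s(sD_s^{-1})=MD_s^{-2},\\
\partial_s(sD_s^{-2})=D_s^{-2}-is\Gamma D_s^{-3}.
\end{gather*}
Integrate each over $0\le s\le1$. The imaginary part of the first is Eq.~\eqref{split}, because $\im D_0^{-1}=-\pi\delta(M)$. The real parts of the other two, together with a differentiation of $b$, give
\begin{equation}\label{ids}
Mb=\re g,\qquad \re(g^2)-b=\Gamma b_1,\qquad [M,b]=b_1[M,\Gamma],
\end{equation}
where $b_1=\int_0^1s\,\im D_s^{-3}\,ds=O(1)$.

Being an identity, Eq.~\eqref{split} introduces no error into the sum rules or into Eq.~\eqref{spec}. Taylor's formula in $s$ and Lemma~\ref{l1} also give, for every $J$,
\begin{align}
a&=-2\im\sum_{k<J}\frac{(-i\Gamma/2)^k}{(M+i0)^{k+1}}+\Gamma^J\,O(1)\notag\\
&=2\pi\delta(M)+\Gamma P\frac1{M^2}-\frac\pi4\Gamma^2\delta''(M)+\dots\label{taylor}
\end{align}
A rigorous asymptotic expansion in powers of a frequency-dependent width therefore exists. Formula \eqref{AKS} consists of its first two terms, with $M$ linearized about $E$.

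Next we compare $g$ with the exact retarded function. A direct gradient expansion produces inverse powers of $\Gamma$. They can be avoided by using causality.

\begin{lemma}\label{l2}
$G=g+O(\ep^2)$ on $U$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(U)$ and $0<\eta\le\eta_0$, and put $u=\psi/D_\eta$. By Eq.~\eqref{imD}, $\|u\|_N\le C\eta^{-N-1}\|\psi\|_N$ for every $N$. The first-order terms of Eq.~\eqref{moyal} cancel in the symmetrized product:
\[
\tfrac12(u\circ D_\eta+D_\eta\circ u)=\psi+\ep^2r .
\]
By Eq.~\eqref{KB}, pairing $G_\eta$ with the left side gives $\int u\,dz=\langle1/D_\eta,\psi\rangle$. Put $F_\eta=G_\eta-1/D_\eta$. Then Eqs.~\eqref{pauli}, \eqref{moyal} and \eqref{apriori} yield, for some fixed $N$,
\begin{equation}\label{eta}
|\langle F_\eta,\psi\rangle|=\ep^2|\langle G_\eta,r\rangle|\le C\ep^2\eta^{-N-1}\|\psi\|_N .
\end{equation}

We return to the real axis with an almost analytic extension, the device behind the Helffer-Sj\"ostrand formula \cite[Ch.~8]{DS}. For $\varphi\in C_c^\infty(U)$ let
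\[
\tilde\varphi=h(\eta)\sum_{j=0}^{N+1}\frac{(i\eta)^j}{j!}\,\partial_\omega^j\varphi ,
\]
where $h$ is smooth, equals $1$ near $0$ and vanishes near $\eta_0$. The sum telescopes under $\partial_\eta-i\partial_\omega$, so
\[
\|(\partial_\eta-i\partial_\omega)\tilde\varphi\|_N\le C\eta^{N+1}\|\varphi\|_{2N+2}.
\]
Analyticity means $\partial_\eta F_\eta=i\partial_\omega F_\eta$. Moreover $F_\eta\to G-g$ as $\eta\downarrow0$, by Lemma~\ref{l1} and dominated convergence in Eq.~\eqref{trace}. Integrating $\frac{d}{d\eta}\langle F_\eta,\tilde\varphi\rangle$, we obtain
\[
\langle G-g,\varphi\rangle=-\int_0^{\eta_0}\langle F_\eta,(\partial_\eta-i\partial_\omega)\tilde\varphi\rangle\,d\eta .
\]
By Eq.~\eqref{eta}, the integrand is bounded by $C\ep^2\|\varphi\|_{2N+2}$.
\end{proof}

\section{Landau kinetic equation at arbitrary width}

Let $n(p,R,T)$ obey the Landau equation
\begin{equation}\label{landau}
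\frac{\partial n}{\partial T}+\nabla_pE\cdot\nabla_Rn-\nabla_RE\cdot\nabla_pn
=\frac Z\ep\big(\sigma^<(1-n)-\sigma^>n\big)_{\omega=E}.
\end{equation}
On the shell $M=0$ this reads $\ep[M,n]+\Gamma n=\sigma^<$. Since $[M,\delta(M)]=0$, it is equivalent to
\begin{equation}\label{landau2}
\cL\big(n\,\delta(M)\big)=\sigma^<\delta(M).
\end{equation}
We allow solutions in the sense of distributions.

Our \emph{Ansatz} for the correlation function is
\begin{equation}\label{ansatz}
g^<[n]=2\pi Z\,n\,\delta(\omega-E)+b\,\sigma^<+\ep w,
\end{equation}
where
\begin{equation}\label{w}
w=-b[M,\gamma]-[\re g,\gamma],\qquad \gamma=\frac{\sigma^<+\ep/2}{\Gamma+\ep}.
\end{equation}
The terms with $\ep$ in $\gamma$ keep it smooth where $\Gamma$ vanishes. By (A1) and (A2), all derivatives of $\gamma$ are bounded in $U$. The \emph{Ansatz} for $g^>$ follows on replacing $n$ by $1-n$ and $\sigma^<$ by $\sigma^>$. This turns $\gamma$ into $1-\gamma$, so $g^<+g^>=a$ holds exactly.

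\begin{theorem}
Assume \textup{(A1)--(A3)}, and let $G,G^<$ be any solution of the two-time equations \eqref{KB} obeying \eqref{pauli}. Then the following statements hold uniformly in $0<\ep\le\lambda\le1$.

\textup{(a)} There is a solution $n$ of the Landau equation \eqref{landau} on the part of the shell in $V$ such that
\[
G^<=g^<[n]+O(\ep^2)\quad\text{on }V .
\]

\textup{(b)} Let $n$ be any solution of Eq.~\eqref{landau} in $U$. If $G^<-g^<[n]=O(\Delta)$ on $U_-$, then $G^<-g^<[n]=O(\ep^2+\Delta)$ on $V$.

\textup{(c)} Statement \textup{(b)} remains true when $g^<[n]$ is replaced by any solution in $U$ of the generalized KB equation \eqref{gen}.
\end{theorem}

Part (a) needs no assumption on the initial state. Part (b) says that the Landau equation predicts the later state from the earlier one. For the proof, we show that the \emph{Ansatz} and the exact solution both satisfy Eq.~\eqref{gen} up to $O(\ep^2\lambda)$. We then show that inverting $\cL$ costs only a factor $1/\lambda$.

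The first lemma is the cancellation of the second Poisson bracket to all orders in $\Gamma$.

\begin{lemma}\label{l3}
On $U$ one has $w=O(\lambda)$ and
\begin{equation}\label{res1}
\cL(b\sigma^<+\ep w)=S-2\pi\sigma^<\delta(M)+O(\ep^2\lambda).
\end{equation}
\end{lemma}

\begin{proof}
From $[g,\gamma]=-g^2[D,\gamma]$ and Eq.~\eqref{ids},
\[
w=\Gamma b_1[M,\gamma]-\tfrac12\im(g^2)\,[\Gamma,\gamma].
\]
This is $O(\lambda)$ by Lemma~\ref{l1}. Likewise $[M,b]=b_1[M,\Gamma]=O(\lambda)$.

Since $\Gamma b=a-2\pi\delta(M)$, the remainder in Eq.~\eqref{res1} is exactly
\begin{equation}\label{rem}
\ep\big([M,b\sigma^<]+[\re g,\sigma^<]+\Gamma w\big)+\ep^2[M,w].
\end{equation}
Insert $\sigma^<=\Gamma\gamma+\ep(\gamma-\frac12)$. Because $[M,\Gamma b]=[M,a]$, Eqs.~\eqref{spec} and \eqref{w} give
\begin{align*}
[M,b\Gamma\gamma]+[\re g,\Gamma\gamma]&=\gamma\big([M,a]+[\re g,\Gamma]\big)-\Gamma w=-\Gamma w,\\
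[M,b(\gamma-\tfrac12)]+[\re g,\gamma]&=(\gamma-\tfrac12)[M,b]-w .
\end{align*}
Hence the expression \eqref{rem} equals
\[
\ep^2\big([M,w]-w+(\gamma-\tfrac12)[M,b]\big)=O(\ep^2\lambda).\qedhere
\]
\end{proof}

\begin{lemma}\label{l4}
On $U$ the exact solution satisfies
\begin{equation}\label{res2}
\cL G^<=S+O(\ep^2\lambda),\qquad MG^<=\sigma^<\re g+O(\ep\lambda).
\end{equation}
\end{lemma}

\begin{proof}
For real $u\in C_c^\infty(U)$, Eq.~\eqref{KB} gives
\begin{equation}\label{weak}
\langle G^<,u\circ D\rangle=\langle\overline G,u\circ\sigma^<\rangle .
\end{equation}
Apply Eq.~\eqref{moyal} to $M$, $\Gamma/\lambda$ and $\sigma^</\lambda$. Terms of even order are real and terms of odd order are imaginary. Using $\ep\le\lambda$, we find
\begin{align*}
2\im(u\circ D)&=\ep[u,M]+\Gamma u+\ep^2\lambda r_1,\\
\re(u\circ D)&=Mu+\ep\lambda r_2,\\
u\circ\sigma^<&=u\sigma^<+\tfrac{i\ep}2[u,\sigma^<]+\ep^2\lambda r_3,
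\end{align*}
with $\|r_j\|_N\le C\|u\|_{N'}$. The contributions of the $r_j$ to Eq.~\eqref{weak} are bounded by Eqs.~\eqref{pauli} and \eqref{apriori}.

The first two terms of $u\circ\sigma^<$ are supported in $U$ and have size $\lambda$. By Lemma~\ref{l2}, we may replace $\overline G$ by $\re g+\frac i2a$ in them, with an error $O(\ep^2\lambda)$. Twice the imaginary part of Eq.~\eqref{weak} is then
\[
\langle G^<,\ep[u,M]+\Gamma u\rangle=\langle a\sigma^<,u\rangle+\ep\langle\re g,[u,\sigma^<]\rangle+O(\ep^2\lambda\|u\|_N).
\]
Since $\langle F,[u,B]\rangle=\langle[B,F],u\rangle$, this is the first relation in \eqref{res2}. The real part of Eq.~\eqref{weak} gives the second.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $\Phi_\tau$ be the flow of $[M,\cdot\,]$. It conserves $M$. It also increases $T$ at the rate $\partial_\omega M\ge c_0$, so a trajectory leaves $U$ after a bounded interval of $\tau$. For $\varphi\in C_c^\infty(V)$ and $z\in U\cap\{T>-1\}$ put
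\begin{equation}\label{chi}
\chi(z)=\frac1\ep\int_{\tau\ge0}\varphi(\Phi_\tau z)
\exp\Big(-\frac1\ep\int_0^\tau\Gamma(\Phi_{\tau'}z)\,d\tau'\Big)d\tau ,
\end{equation}
where the trajectory is followed until it leaves $U$. Differentiation along the flow shows that $\cL^*\chi=\varphi$, where $\cL^*=-\ep[M,\cdot\,]+\Gamma$ is the adjoint of $\cL$.

By (A2), the exponential is at most $Ce^{-c_0\lambda\tau/\ep}$. The derivatives of the flow are bounded, so each $z$-derivative of the integrand brings at most a factor $C(1+\lambda\tau/\ep)$. Thus
\[
|\partial^\alpha\chi|\le\frac C\ep\|\varphi\|_{|\alpha|}\int_0^\infty
\Big(1+\frac{\lambda\tau}\ep\Big)^{|\alpha|}e^{-c_0\lambda\tau/\ep}\,d\tau
\le\frac C\lambda\|\varphi\|_{|\alpha|}.
\]

Let $\zeta(T)$ be smooth, equal to $0$ for $T\le-\frac23$ and to $1$ for $T\ge-\frac13$. Put $\varphi_0=\ep\zeta'\chi\,\partial_\omega M$. By (A3), $\zeta\chi\in C_c^\infty(U)$ and $\varphi_0\in C_c^\infty(U_-)$. We have $\varphi=\cL^*(\zeta\chi)+\varphi_0$. Hence, for every distribution $F$ on $U$,
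\begin{equation}\label{dual}
\langle F,\varphi\rangle=\langle\cL F,\zeta\chi\rangle+\langle F,\varphi_0\rangle,
\end{equation}
and
\begin{equation}\label{dualb}
\|\zeta\chi\|_N\le\frac C\lambda\|\varphi\|_N,\qquad
\|\varphi_0\|_N\le\frac{C\ep}\lambda\|\varphi\|_N .
\end{equation}

For (b), take $F=G^<-g^<[n]$. Equations \eqref{landau2}, \eqref{res1} and \eqref{res2} give $\cL F=O(\ep^2\lambda)$. Equations \eqref{dual} and \eqref{dualb} then give $F=O(\ep^2+\ep\Delta/\lambda)$ on $V$, which proves (b). The same argument, using only Eq.~\eqref{res2}, proves (c).

For (a), take $F=G^<-b\sigma^<-\ep w$. Lemmas \ref{l3} and \ref{l4} and the identity $Mb=\re g$ give
\[
\cL F=2\pi\sigma^<\delta(M)+O(\ep^2\lambda),\qquad MF=O(\ep\lambda).
\]
Choose a smooth function $\kappa$ supported in $(-c_0/2,c_0/2)$ with $\kappa(0)=1$. Put $\varphi_E=\kappa(\omega-E)\,\varphi_0|_{\omega=E}$, and set $\varphi_E=0$ where there is no root $E$ in $U$. By (A3), $\varphi_E\in C_c^\infty(U)$. The difference $\varphi_0-\varphi_E$ vanishes on the shell. Taylor's formula and (A2) therefore give $\varphi_0=\varphi_E+M\varphi_1$, with $\varphi_1\in C_c^\infty(U)$ and
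\[
\|\varphi_1\|_N\le C\|\varphi_0\|_{N+1}\le\frac{C\ep}{\lambda}\|\varphi\|_{N+1}.
\]
So $\langle MF,\varphi_1\rangle$ is of order $\ep^2$, and Eq.~\eqref{dual} becomes
\begin{gather*}
\langle F,\varphi\rangle=\ell(\varphi)+O(\ep^2\|\varphi\|_N),\\
\ell(\varphi)=2\pi\langle\sigma^<\delta(M),\zeta\chi\rangle+\langle F,\varphi_E\rangle .
\end{gather*}

The flow preserves the shell, so by Eq.~\eqref{chi} the functional $\ell$ depends only on $\varphi|_{\omega=E}$. It therefore has the form $\ell=2\pi n\,\delta(M)$ for a distribution $n(p,R,T)$. This gives $G^<=g^<[n]+O(\ep^2)$ on $V$.

Finally, let $\varphi=\cL^*u$ with $u\in C_c^\infty(V)$. Then $\chi=u$ and $\varphi_0=0$, so $\ell(\cL^*u)=2\pi\langle\sigma^<\delta(M),u\rangle$. This is Eq.~\eqref{landau2}, and hence $n$ solves the Landau equation exactly.
\end{proof}

Part (b) covers the usual equilibrium initial condition. In homogeneous equilibrium $G^<=af(\omega)$, $\sigma^<=\Gamma f(\omega)$ and $w=0$, so the \emph{Ansatz} is exact with $n=f(E)$. Suppose that the self-energies keep their equilibrium values for $T<0$, and that the kernel of $G^<$ keeps its equilibrium value while $t_1,t_{1'}<1/\ep$. At $T<0$ this kernel then differs from equilibrium only for $|t|>2/\ep$. The function $\hat u$ in Eq.~\eqref{trace} decays rapidly in $t$, so we may take $\Delta=\ep^2$. If $\sigma^<$ and $\sigma^>$ are nonnegative, Eq.~\eqref{landau} keeps $n$ between $0$ and $1$.

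The order $\ep^2$ is optimal at every width. Take $M=\omega-E(T)$, a constant $\Gamma\ge0$ (the wide-band limit) and a filled level, $\sigma^<=\Gamma$. Then $G^<$ is the Fourier transform of
\[
\exp\Big(-\tfrac12\Gamma|t|-i\int_{-t/2}^{t/2}E(T+\ep t')\,dt'\Big),
\]
so $G^<=a+\frac{\ep^2}{24}E''\partial_\omega^3a+O(\ep^4)$. Here $w=0$, and $Mg^<[n]=Ma$ for every $n$. Therefore
\[
M\big(G^<-g^<[n]\big)=\frac{\ep^2}{24}E''M\,\partial_\omega^3a+O(\ep^4).
\]
The coefficient of $\ep^2$ is a nonzero distribution wherever $E''\ne0$ near the shell.

\section{Comparison with the Botermans-Malfliet equation}

The BM equation is obtained by writing $g^<=af$ and replacing $\sigma^<$ by $\Gamma f$ in the second bracket of Eq.~\eqref{gen}. The same replacement appears in the collisionless calculation of \cite{AKS}. It is exact when the collision term vanishes. Differences between the KB and BM forms away from local equilibrium were discussed in \cite{KV}. We show that part (c) of the Theorem is false for the BM form, and that the two forms differ even in a transport coefficient.

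More generally, put $(1-\xi)\sigma^<+\xi\Gamma f$ into the second bracket. Then $\xi=0$ is the KB form and $\xi=1$ is the BM form. Let $M=\omega-E(p)$, let $\Gamma>0$ be constant, and write $\sigma^<=\Gamma\gamma_0$. With $\beta=\arg D$ we have
\[
\partial_\omega\re g=-\frac a\Gamma\cos2\beta,\qquad \frac{a\,|dM|}{2\pi}=\frac{d\beta}\pi .
\]
After division by $a\Gamma$, the kinetic equation becomes
\begin{equation}\label{xi}
(1-\xi\cos2\beta)\,yf-(1-\xi)\cos2\beta\;y\gamma_0=\gamma_0-f,
\end{equation}
where $y=(\ep/\Gamma)(\partial_T+\nabla_pE\cdot\nabla_R)$.

For an exponential mode $y$ is a number. If $\gamma_0$ and $y$ are constant across the line, the average of $f$ with the weight $a$ is $K_\xi(y)\gamma_0$, where
\begin{align}
K_\xi(y)&=\int_0^\pi\frac{d\beta}\pi\,\frac{1+(1-\xi)y\cos2\beta}{1+y-\xi y\cos2\beta}\notag\\
&=1-y+\Big(1+\frac\xi2\Big)y^2+O(y^3).\label{K}
\end{align}
In particular,
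\begin{equation}\label{K01}
K_0(y)=\frac1{1+y},\qquad K_1(y)=\frac1{\sqrt{1+2y}} .
\end{equation}
The first function is the response given by the Landau equation.

Consider first the narrow-width limit $\Gamma=\ep\to0$. Let $\gamma_0(T)\in[0,1]$ have bounded derivatives, vanish for $T<1$ and not vanish identically. Let the system be empty initially. By the Theorem, $G^<\to2\pi n\,\delta(M)$, where $n$ is the convolution of $\gamma_0$ with the kernel $e^{-T}$, $T>0$.

The BM equation reads $2\sin^2\beta\;\partial_Tf=\gamma_0-f$. Its solution $f(\beta,T)$ lies in $[0,1]$ and does not depend on $\ep$. Hence $af\to2\pi n_{BM}\delta(M)$, with $n_{BM}=\int_0^\pi f\,d\beta/\pi$. Inverting the Laplace transform $K_1$ shows that $n_{BM}$ is the convolution of $\gamma_0$ with
\[
(2\pi T)^{-1/2}e^{-T/2},\qquad T>0 .
\]
The error of the BM equation thus remains of order one as $\Gamma=\ep\to0$.

Consider next a self-consistent model at arbitrary $\Gamma$. Take two branches $E_\pm=\pm vp$ in one dimension, with point impurities that scatter equally forward and backward. In the self-consistent Born approximation $\Gamma$ is constant and
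\[
\gamma_0(\omega,R,T)=\frac12\sum_\pm\int\frac{v\,dp}{2\pi}\,G^<_\pm .
\]
For a mode proportional to $e^{qT+ikR}$ put $y_\pm=\ep(q\pm ikv)/\Gamma$. The Moyal products in Eq.~\eqref{KB} reduce to shifts of $M$ by $\pm\frac i2\Gamma y_\pm$. For small $y_\pm$ the exact solution is
\[
G^<_\pm=\frac{\Gamma\gamma_0}{M^2+\Gamma^2(1+y_\pm)^2/4},\qquad
\int\frac{v\,dp}{2\pi}\,G^<_\pm=K_0(y_\pm)\gamma_0 .
\]
So the exact dispersion relation is $K_0(y_+)+K_0(y_-)=2$. Equation \eqref{xi} gives the same relation with $K_\xi$ in place of $K_0$. By Eq.~\eqref{K}, its root that vanishes at $k=0$ is
\begin{equation}\label{diff}
q=-\Big(1+\frac\xi2\Big)\frac{\ep v^2}\Gamma\,k^2+O(k^4).
\end{equation}
Only $\xi=0$ gives the exact diffusion constant, and the BM equation gives $3/2$ times that value for every $\Gamma$. This is compatible with the formal equivalence of the two forms at first order in the gradients, because diffusion is an effect of second order.

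\section{Discussion and Summary}

The \emph{Ansatz} \eqref{ansatz} contains the two familiar approximations as limits. Since $b=P(1/M^2)+O(\lambda)$ and $w=O(\lambda)$, the Theorem gives
\[
G^<=2\pi Z\,n\,\delta(\omega-E)+\sigma^<P\frac1{M^2}+O(\lambda^2).
\]
This is a rigorous version, with collisions included, of the result of \cite{AKS}. By Eq.~\eqref{taylor}, its error of order $\Gamma^2$ is present even in equilibrium.

For $\Gamma>0$ the \emph{Ansatz} can also be written as
\[
g^<[n]=a\frac{\sigma^<}\Gamma+2\pi\delta(M)\Big(n-\frac{\sigma^<}\Gamma\Big)+\ep w .
\]
The first two terms have the structure found for homogeneous systems in \cite{GG,DMW}. When $\Gamma\gg\ep$, one iteration of Eq.~\eqref{landau} about $n=\sigma^</\Gamma$ makes the delta functions cancel to first order, and the local gradient formula remains. The Theorem therefore does not assert that quasiparticles are long-lived at large $\Gamma$.

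The local formula replaces $K_0$ by $1-y$, so its error is of order $\ep^2/\Gamma^2$. By Eq.~\eqref{K}, the BM equation has an error of the same order. At $\Gamma=\sqrt\ep$ these two approximations and the extended quasiparticle approximation all have errors of order $\ep$, while the error of \eqref{ansatz} is $O(\ep^2)$.

To reach zero temperature we must allow a sharp Fermi edge in $\sigma^<$. Suppose that the self-energy in Eq.~\eqref{KB} is $\sigma^<+\sigma_r$, where $\sigma^<$ obeys (A1) and the only condition on $\sigma_r$ is
\[
\sup_{t_1}\int\|\sigma_r(t_1,t_2)\|\,dt_2\le\varrho .
\]
Then $\|\sigma_r\circ\overline G\|_*\le2\varrho$. By Eq.~\eqref{apriori}, both relations \eqref{res2} acquire an error $O(\varrho)$, and the rest of the proof is unchanged. The Theorem thus holds with $\ep^2$ replaced by $\ep^2+\varrho/\lambda$. Equations \eqref{gen}, \eqref{landau} and \eqref{ansatz} are then formed with the smooth part $\sigma^<$ and with $\sigma^>=\Gamma-\sigma^<$.

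Let $\theta\le1$ be the temperature and $\Omega\le1$ the frequency of the disturbance, both in units of the Fermi energy, and let the wave numbers be of order $\Omega/v_F$. For a Fermi liquid in equilibrium take
\[
\Gamma\propto(\omega-\mu)^2+\pi^2\theta^2,\qquad
\sigma^<=\Gamma f_F\Big(\frac{\omega-\mu}\theta\Big),\qquad f_F(x)=\frac1{e^x+1}.
\]
Choose an energy unit $\cE\ge\theta$ and put $x=(\omega-\mu)/\cE$. Measure momenta from a point of the Fermi surface in units of $\cE/v_F$. Then $\ep=\Omega/\cE$, and the width becomes proportional to $\cE(x^2+\pi^2\theta^2/\cE^2)$. We assume that the disturbance shifts the levels by $O(\cE)$, and that in these units the nonequilibrium self-energies obey the same bounds as the equilibrium ones.

For $\theta\ge\Omega^{3/4}$ take $\cE=\theta$, $\lambda=\max(\theta,\ep)$ and $\varrho=0$. The error is of order $\Omega^2/\theta^2$.

For $\theta<\Omega^{3/4}$ take $\cE=\Omega^{3/4}$ and $\lambda=\ep=\Omega^{1/4}$, and use $\Gamma f_F(x)$ as the smooth part. The rest is $\Gamma\,\big(f_F(x\cE/\theta)-f_F(x)\big)$. This function and its first derivative have $L^2(dx)$ norms of order $\cE$, uniformly in $\theta$. By the Cauchy-Schwarz inequality its Fourier transform is integrable, with $\varrho=O(\cE)$. Both $\ep^2$ and $\varrho/\lambda$ are then of order $\Omega^{1/2}$.

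Under the stated scaling assumption, the error in occupations averaged over an energy layer of thickness $\cE$ is therefore at most
\[
C\min\big(\Omega^{1/2},\ \Omega^2/\theta^2\big)
\]
at every temperature $0\le\theta\le1$ for which (A2) holds. No condition on $\Omega/\Gamma$ appears.

The result has definite limits. The regularity of the self-energies is assumed and has not been derived from a many-body Hamiltonian. The self-energies in Eq.~\eqref{landau} are the exact ones, so expressing them through $n$ is a further step that depends on the model. The estimates concern smooth averages over bounded regions where $\partial_\omega M>0$, and times of order $1/\ep$. Spin matrices are not treated.

Within these limits, the Landau equation with the real energy $E$, the factor $Z$ and the on-shell collision integral determines the two-time correlation function to $O(\ep^2)$ at any width. All further effects of the width at this accuracy are contained in the explicit background $b\sigma^<+\ep w$. The generalized KB equation has the same uniform accuracy, provided that its second Poisson bracket is kept in the original form.

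\end{document}
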